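\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\fc{\mathfrak c}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fp{\mathfrak p}
\newcommand\fU{\mathfrak U}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cS{\mathcal S}
\newcommand\bX{\mathbf X}
\newcommand\sfZ{\mathsf Z}
\newcommand\bbK{\mathbb K}
\newcommand\bbW{\mathbb W}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Fl{Fl}

\begin{document}

\title[A short proof of jet-determination]{A short proof of jet-determination for symmetries of parabolic geometries}
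\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, uniform proof of the Kruglikov--The theorem that symmetries of a parabolic geometry are determined by their 2-jet at any point and, for a simple model, by their 1-jet at a non-flat point. The proof uses neither Kostant's theorem nor Tanaka prolongation. It shows more: for a simple model, the full curvature vanishes to infinite order wherever a nonzero symmetry has zero 1-jet. As a consequence, the symmetries of every non-flat analytic geometry with simple model are 1-jet determined at all points.
\end{abstract}
\maketitle

\section{Introduction}

How many derivatives at one point are needed to identify a symmetry of a geometric structure? For many structures the answer depends on whether the structure is curved.

\begin{defn}
A linear space $\cS$ of vector fields on a manifold $M$ is \emph{$k$-jet determined at $x\in M$} if the map $\bX\mapsto j^k_x(\bX)$ is injective on $\cS$.
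\end{defn}

In CR geometry, automorphisms of a Levi-nondegenerate analytic hypersurface are determined by their 2-jets \cite{ChM}. Beloshapka and Loboda \cite{B,L} showed that 1-jets suffice unless the hypersurface is locally a quadric. In projective and conformal geometry, a nonzero symmetry with zero 1-jet at $x$ forces flatness on an open set whose closure contains $x$; see Nagano--Ochiai \cite{NO}, Frances--Melnick \cite{FM} and \v Cap--Melnick \cite{CM2}.

All of these structures are described by regular, normal \emph{parabolic geometries} \cite{CS}. These are Cartan geometries $(\cG\stackrel{\pi}{\to}M,\omega)$ of type $(G,P)$, with $G$ semisimple and $P\subsetneq G$ parabolic. Write $\kappa$ for the curvature, $\kappa_H$ for the harmonic curvature, and $\cS$ for the symmetry algebra of the underlying structure on $M$. Our aim is to give a simple proof of the main theorem of \cite{KT}.

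\begin{thm}[Kruglikov--The]\label{T:main}
For a real or complex regular, normal parabolic geometry of type $(G,P)$, the algebra $\cS$ is 2-jet determined at every point. If $G$ is simple, then $\cS$ is 1-jet determined at every point $x$ with $\kappa_H(x)\neq0$.
\end{thm}

The difficulty lies in the second assertion. For $|1|$-graded geometries it is due to Melnick--Neusser \cite{MN}. The only general proof known to us is that of \cite[\S\S3--4]{KT}, which has two stages. First, a nested induction on fundamental derivatives places the graded symmetry algebra inside the Tanaka prolongation of the annihilator of $\kappa_H(x)$. Second, this prolongation is shown to vanish in top degree. That stage uses Kostant's theorem, structure results from \cite{KTgap}, and a separate argument for real Lie algebras with non-simple complexification.

We bypass both stages by proving a stronger statement, in which normality plays no role.

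\begin{thm}\label{T:infinite}
Consider a real or complex regular parabolic geometry of type $(G,P)$ with $G$ simple. If $0\neq\bX\in\cS$ and $j^1_x(\bX)=0$, then $\kappa$ vanishes to infinite order at $x$.
\end{thm}

In particular $\kappa(x)=0$, as conjectured in \cite[\S7.1]{KT}. The idea is that the derivatives of the curvature, taken modulo their products, form a module over the whole Lie algebra $\fg$ of $G$. If they do not all vanish over $x$, the symmetry produces a nonzero finite-dimensional submodule of the dual. Regularity makes the grading element positive on this submodule, which is impossible because its trace is zero.

Theorem \ref{T:infinite} also gives a rigidity result.

\begin{thm}\label{T:rigid}
Under the hypotheses of Theorem \ref{T:infinite}, the geometry is flat on an open set whose closure contains $x$. If the geometry is analytic, then it is flat everywhere.
\end{thm}

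In \cite[\S\S5--6]{KT} this was proved, using classification tables, for torsion-free geometries and, outside two exceptional series, for generic isotropy. Theorem \ref{T:rigid} needs no such restrictions. For simple $G$ it answers a question from the end of \cite{MN}: if a geometry is flat on no nonempty open set, then its symmetries are 1-jet determined everywhere. For global results when the fixed point is isolated, see Erickson \cite{Er}.

Several ingredients are borrowed. Section \ref{S:2jet} is a condensed form of the 2-jet argument in \cite{KT}. That a symmetry annihilates all derivatives of the curvature is classical; see \cite{Me} for Cartan geometries. Viewing linearized curvature jets as a $\fg$-module is familiar from parabolic invariant theory \cite{BEG}. That the elements acting locally finitely on a module form a subalgebra is due to Fernando and Kac \cite{Fe,Kac}; we reprove what we need. The curves in Section \ref{S:rigid} come from \v Cap--Melnick \cite{CM1}, and the integration along them is modelled on \cite[Prop.~3.1]{MN}. What we believe to be new is the combination of these ideas in Section \ref{S:1jet}, and the generality of its consequences.

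The paper is organized as follows. Section \ref{S:prelim} fixes notation and treats 2-jets. Section \ref{S:1jet} completes the proofs of Theorems \ref{T:main} and \ref{T:infinite}; beyond the definitions and the Killing form, these use only the Poincar\'e--Birkhoff--Witt (PBW) theorem. Section \ref{S:rigid} proves Theorem \ref{T:rigid}, and Section \ref{S:discussion} comments on the hypotheses.

\medskip
\noindent\textbf{Conventions:} The ground field $\bbK$ is $\mathbb R$ or $\mathbb C$, and all objects are smooth or holomorphic accordingly. The manifold $M$ is connected. We call $G$ simple if $\fg$ is simple over $\bbK$; a real $\fg$ need not have simple complexification. Enveloping algebras are denoted by $\fU(\cdot)$.

\section{Parabolic geometries and 2-jets}\label{S:prelim}

\subsection{Generalities}

We recall the setting from \cite{CS}. The semisimple Lie algebra $\fg$ has a grading $\fg=\fg_{-\nu}\oplus\dots\oplus\fg_\nu$, with $\nu\geq1$ and $\fg_\nu\ne0$, such that the Lie algebra of $P$ is $\fp=\fg_{\geq0}$. The \emph{grading element} $\sfZ\in\fg_0$ acts on $\fg_i$ as multiplication by $i$. Put $\fg_-=\fg_{<0}$ and $\fp_+=\fg_{>0}$. Then $\fp_+=\fp^\perp$ for the Killing form $B$.

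The Cartan connection $\omega$ on the principal $P$-bundle $\pi:\cG\to M$ trivializes $T\cG$ by the vector fields $D_Y=\omega^{-1}(Y)$, $Y\in\fg$. The curvature function
\[
\kappa(X,Y)=d\omega(D_X,D_Y)+[X,Y]
\]
is $P$-equivariant, with values in $\bbW=\bigwedge^2(\fg/\fp)^*\otimes\fg$. Hence, for $X,Y\in\fg$ and $A\in\fp$,
\begin{equation}\label{E:structure}
[D_X,D_Y]=D_{[X,Y]}-\omega^{-1}(\kappa(X,Y)),\qquad
[D_A,D_Y]=D_{[A,Y]},\qquad
D_A\kappa=-A\cdot\kappa .
\end{equation}
The geometry is \emph{flat} if $\kappa\equiv0$. It is \emph{regular} if $\kappa$ takes values in the sum of the eigenspaces of $\sfZ$ on $\bbW$ with positive eigenvalue. For a normal geometry, $\kappa_H$ is the image of $\kappa$ under a linear projection. This is all that we need to know about $\kappa_H$.

A \emph{symmetry} is a $P$-invariant vector field $\xi$ on $\cG$ with $\cL_\xi\omega=0$. As in \cite{KT}, the algebra $\cS$ consists of the projections $\bX=\pi_*\xi$ of the symmetries. Since $\xi$ preserves $\omega$, we have
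\begin{equation}\label{E:commute}
[\xi,D_Y]=0,\qquad \xi\kappa=0 .
\end{equation}
Put $s=\omega(\xi):\cG\to\fg$. Evaluating $0=\cL_\xi\omega=ds+\iota_\xi d\omega$ on $D_Y$ gives
\begin{equation}\label{E:killing}
D_Ys=[s,Y]-\kappa(s,Y).
\end{equation}
Along any curve in $\cG$, this is a linear ODE for $s$.

\subsection{Determination by 2-jets}\label{S:2jet}

\begin{lemma}\label{L:top}
Let $\fg$ be simple and $E\in\fg$.
\begin{enumerate}
\item[(a)] If $0\neq E\in\fg_\nu$, then $\fg=\fU(\fg_{\leq0})E$.
\item[(b)] If $[E,\fg]\subset\fp$, then $E\in\fg_\nu$.
\item[(c)] If $E\in\fg_\nu$ and $[[E,\fg],\fg]\subset\fp$, then $E=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $0\neq E\in\fg_i$ commutes with $\fp_+$. By simplicity and PBW,
\[
\fg=\fU(\fg)E=\fU(\fg_{\leq0})E\subset\fg_{\leq i},
\]
so $i=\nu$. Since $\fg_\nu$ commutes with $\fp_+$, this proves (a). In (b), $B([E,\fp_+],\fg)=B(\fp_+,[E,\fg])=0$. So each homogeneous component of $E$ commutes with $\fp_+$, and only the one of degree $\nu$ can be nonzero. In (c), part (b) gives $[E,\fg]\subset\fg_\nu$, so $[E,\fg_-]=0$ by degree. Then $\fU(\fg_{\le0})E\subset\fg_\nu$, and (a) forces $E=0$.
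\end{proof}

\begin{prop}\label{P:jets}
Let $\xi$ be a symmetry, $\bX=\pi_*\xi$, $u\in\cG$, $x=\pi(u)$ and $E=\omega_u(\xi)$.
\begin{enumerate}
\item[(a)] If $j^2_x(\bX)=0$, then $\bX=0$.
\item[(b)] If $G$ is simple, $\bX\neq0$ and $j^1_x(\bX)=0$, then $0\neq E\in\fg_\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $s\bmod\fp$ expresses $\bX$ in the frames $T_{\pi(v)}M\cong\fg/\fp$, $v\in\cG$, induced by $\omega$. Moreover, $\kappa(s,Y)$ depends linearly on $s\bmod\fp$. So if $j^k_x(\bX)=0$, then both functions have zero $k$-jet at $u$. By \eqref{E:killing}, for all $Y,Y'\in\fg$,
\begin{align*}
j^1_x(\bX)=0\quad&\Rightarrow\quad [E,Y]=(D_Ys)(u)\in\fp,\\
j^2_x(\bX)=0\quad&\Rightarrow\quad [[E,Y'],Y]=(D_{Y'}D_Ys)(u)\in\fp .
\end{align*}
Let $\fk$ be the sum of the simple ideals of $\fg$ contained in $\fp$ (usually one assumes $\fk=0$). The ODE \eqref{E:killing} preserves $\fk$. Thus if $E\in\fk$, then $s$ is $\fk$-valued on the component of $\cG$ through $u$, and so $\bX=0$.

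For (a), apply Lemma \ref{L:top}(b,c) in each of the remaining simple ideals, with its induced grading, to get $E\in\fk$. For (b), Lemma \ref{L:top}(b) gives $E\in\fg_\nu$, and $E\neq0$ because $\bX\ne0$.
\end{proof}

\section{Determination by 1-jets}\label{S:1jet}

\subsection{Positive modules}

Call a $\fg$-module \emph{positive} if it has the form $V=\bigoplus_{w\geq1}V_w$, where $\dim V_w<\infty$ and $\sfZ$ acts on $V_w$ as multiplication by the integer $w$. Then $\fg_iV_w\subset V_{w+i}$.

\begin{prop}\label{P:injective}
If $\fg$ is simple, then every nonzero $E\in\fg_\nu$ acts injectively on every positive module $V$.
\end{prop}

\begin{proof}
Let $N\subset V$ consist of the vectors killed by some power of $E$. It is a submodule, because $\ad E$ is nilpotent and $E^nYv=\sum_j\binom nj\big((\ad E)^jY\big)E^{n-j}v$. We show that $N=0$.

Call $Y\in\fg$ \emph{locally finite} if $N$ is a union of finite-dimensional $Y$-stable subspaces, and let $\fl$ be the span of these elements. Clearly $E$ is locally finite. So is every element of $\fg_{\leq0}$, since it preserves each $N\cap(V_1\oplus\dots\oplus V_m)$.

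If $Y$ is locally finite, then $e^{tY}$ is defined on $N$, and
\[
e^{tY}Xe^{-tY}=e^{t\ad Y}X\quad\text{on $N$, for all $X\in\fg$}.
\]
Indeed, for a finite-dimensional $Y$-stable $L\subset N$, the action map $\fg\otimes L\to\fg L$ commutes with $Y$, hence with $e^{tY}$. So $e^{t\ad Y}$ permutes the locally finite elements, and differentiating in $t$ gives $[Y,\fl]\subset\fl$. Thus $\fl$ is a subalgebra containing $E$ and $\fg_{\leq0}$. By Lemma \ref{L:top}(a), $\fl=\fg$.

Choose a basis $Y_1,\dots,Y_d$ of $\fg$ consisting of locally finite elements. For $v\in N$, PBW shows that the module $\fU(\fg)v=\bbK[Y_1]\cdots\bbK[Y_d]\,v$ is finite-dimensional. On it, $\sfZ\in[\fg,\fg]$ has trace zero and only positive eigenvalues. Hence $v=0$.
\end{proof}

\subsection{The algebra of curvature derivatives}

Let $\cF_0$ be the finite-dimensional space of components $\lambda\circ\kappa$, $\lambda\in\bbW^*$, of the curvature. For $n\ge1$, let $\cF_n$ be spanned by $\cF_{n-1}$ and the functions $D_Yf$ with $Y\in\fg_-$ and $f\in\cF_{n-1}$. Let $\cA$ be the algebra of functions on $\cG$ generated by all the $\cF_n$, \emph{without} adjoining a unit. Let $\cA^2$ be the span of all products of two elements of $\cA$. We say that a function $f$ has \emph{weight} $w$ if $D_\sfZ f=-wf$, and we denote weight spaces by subscripts.

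\begin{lemma}\label{L:algebra}
Suppose that the geometry is regular.
\begin{enumerate}
\item[(a)] $\cA=\bigoplus_{w\geq1}\cA_w$ with $\dim\cA_w<\infty$, and $\cA^2_w=\sum_{a+b=w}\cA_a\cA_b$.
\item[(b)] Each $D_Y$, $Y\in\fg$, preserves $\cA$ and $\cA^2$, and these operators make $\cA/\cA^2$ a $\fg$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By regularity and $D_\sfZ\kappa=-\sfZ\cdot\kappa$, the space $\cF_0$ is spanned by functions of positive integer weight. For $Y\in\fg_i$ we have $[D_\sfZ,D_Y]=iD_Y$, so $D_Y$ changes weights by $-i$. Thus derivatives along $\fg_-$ strictly raise weights. Since weights add under multiplication, (a) follows.

(b) We first check that $D_A\cF_n\subset\cF_n$ for all $A\in\fp$. For $n=0$ this is the last identity in \eqref{E:structure}. For $f\in\cF_{n-1}$ and $Y\in\fg_-$, we have
\[
D_AD_Yf=D_YD_Af+D_{[A,Y]}f .
\]
Splitting $[A,Y]$ along $\fg=\fg_-\oplus\fp$, we see by induction that both terms lie in $\cF_n$. Hence $D_Y\cF_n\subset\cF_{n+1}$ for every $Y\in\fg$, and by the Leibniz rule $D_Y$ preserves $\cA$ and $\cA^2$.

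Given $X,Y\in\fg$, write $\kappa(X,Y)=\sum_c\kappa^ce_c$ in a basis $\{e_c\}$ of $\fg$, so that $\kappa^c\in\cF_0$. By \eqref{E:structure},
\[
[D_X,D_Y]f-D_{[X,Y]}f=-\sum_c\kappa^c\,D_{e_c}f\in\cA^2\qquad\text{for all }f\in\cA.\qedhere
\]
\end{proof}

\subsection{Vanishing of the curvature jet}

\begin{thm}\label{T:top}
Let $\xi$ be a symmetry of a regular parabolic geometry with $G$ simple. If $E=\omega_u(\xi)$ is a nonzero element of $\fg_\nu$, then $\kappa$ vanishes to infinite order at $u$.
\end{thm}

\begin{proof}
By Lemma \ref{L:algebra}, the graded dual
\[
V=\bigoplus_{w\geq1}(\cA_w/\cA_w^2)^*,\qquad (Yv)(f)=-v(D_Yf),
\]
is a positive module. Suppose that some function in $\cA$ is nonzero at $u$, and let $r$ be the least weight in which this happens. Evaluation at $u$ then vanishes on $\cA^2_r=\sum_{a+b=r}\cA_a\cA_b$, so it defines a nonzero $v\in V_r$.

By \eqref{E:commute}, $\xi$ annihilates $\cA$. Since $\xi$ and $D_E$ agree at $u$, we get
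\[
(Ev)(f)=-(D_Ef)(u)=-(\xi f)(u)=0\qquad\text{for all }f\in\cA_{r+\nu}.
\]
Thus $Ev=0$, contrary to Proposition \ref{P:injective}. So every function in $\cA$ vanishes at $u$. These include all iterated derivatives of the components of $\kappa$ along the fields $D_Y$, which span $T\cG$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:infinite}]
Proposition \ref{P:jets}(a) gives 2-jet determination. Let $G$ be simple, and let $0\neq\bX\in\cS$ satisfy $j^1_x(\bX)=0$. By Proposition \ref{P:jets}(b) and Theorem \ref{T:top}, $\kappa$ vanishes to infinite order at every $u\in\pi^{-1}(x)$. In the normal case it follows that $\kappa_H(x)=0$.
\end{proof}

\section{Application: rigidity}\label{S:rigid}

We now prove Theorem \ref{T:rigid}. The analytic case, which includes all complex geometries, is immediate from Theorem \ref{T:infinite}. So let the geometry be real and smooth. Write $\bX=\pi_*\xi$ and $s=\omega(\xi)$, and fix $u\in\pi^{-1}(x)$. By Proposition \ref{P:jets}(b), $0\neq E=s(u)\in\fg_\nu$. Denote the flow of $D_Y$ by $\Fl^Y_t$.

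Since $\ad E$ is nilpotent, the Jacobson--Morozov theorem gives $H,F\in\fg$ with
\[
[H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=H .
\]
Here $H\in[\fg_\nu,\fg]\subset\fp$. So the relations persist when $H$ and $F$ are replaced by their components of degrees $0$ and $-\nu$, and we may assume $H\in\fg_0$ and $F\in\fg_{-\nu}$. For $t\neq0$ we compute
\begin{equation}\label{E:sl2}
e^{-t\ad F}E=E+tH-t^2F,\qquad e^{\ad E/t}(E+tH-t^2F)=-t^2F .
\end{equation}

\begin{lemma}\label{L:curve}
If $v\in\cG$ and $s(v)=E$, then $\kappa$ vanishes along the curve $\gamma(t)=\Fl^F_t(v)$.
\end{lemma}

\begin{proof}
We have $\kappa(E+tH-t^2F,F)=0$ because $E,H\in\fp$. So $E+tH-t^2F$ solves \eqref{E:killing} along $\gamma$, and therefore equals $s(\gamma(t))$. For $k(t)=\kappa(\gamma(t))$, the equation $\xi\kappa=0$ now reads
\[
t^2k'=-(E+tH)\cdot k .
\]
In the $\fp$-module $\bbW$ we have $e^{E/t}(E+tH)e^{-E/t}=tH-E$, so $h=e^{E/t}k$ satisfies $th'=-H\cdot h$. Hence $e^{(\log|t|)H}e^{E/t}k(t)$ is constant for $t>0$ and for $t<0$.

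As $t\to0$, both exponentials grow at most like a power of $1/|t|$, since $E$ is nilpotent on $\bbW$. By Theorem \ref{T:top}, $k(t)=O(|t|^n)$ for every $n$. So both constants are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
Let $\fc$ be the centralizer of $E$ in $\fg$. For $A\in\fc$, the constant $E$ solves \eqref{E:killing} along the flow of $D_A$, so $s(\Fl^A_1(u))=E$ when $A$ is small. Fix a small $t\neq0$ and define, near $0\in\fc$,
\[
\Phi_t(A)=\pi\big(\Fl^F_t(\Fl^A_1(u))\big).
\]
By Lemma \ref{L:curve}, the curvature vanishes over the image of $\Phi_t$. We claim that $\Phi_t$ is a submersion at $0$.

For $A\in\fc$, put $J(\tau)=\omega\big(d\Fl^F_\tau(D_A|_u)\big)$. We have $\cL_{D_F}\omega=\kappa(F,\omega)-[F,\omega]$, and $\kappa$ vanishes at the points $\Fl^F_\tau(u)$. So $J'=-[F,J]$, and $J(t)=e^{-t\ad F}A$. The claim therefore amounts to
\[
e^{-t\ad F}\fc+\fp=\fg .
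\]
The automorphism $e^{\ad E/t}$ preserves $\fp$. By \eqref{E:sl2}, it maps $e^{-t\ad F}\fc$ onto the centralizer of $F$, which contains $\fg_-$ because $F\in\fg_{-\nu}$. This proves the claim.

Thus the geometry is flat on a neighbourhood of $\Phi_t(0)$, and $\Phi_t(0)\to x$ as $t\to0$.
\end{proof}

\section{Discussion}\label{S:discussion}

\subsection{Simplicity}

As noted in \cite{KT}, simplicity of $G$ cannot be dropped from the 1-jet statements: consider the product of a flat model with a curved geometry. In our proof, the step that fails for such a product is Lemma \ref{L:top}(a).

\subsection{Other higher-order fixed points}

The proof of Theorem \ref{T:top} applies more widely. Let $G$ be simple and $\omega_u(\xi)=E_k+\dots+E_\nu$, with $k\geq1$ and $E_j\in\fg_j$. Suppose that $E_k$ and $\fg_{\leq0}$ generate $\fg$. The proof of Proposition \ref{P:injective} then works for $E_k$ without change. For $f\in\cA_{r+k}$ and $j>k$, the function $D_{E_j}f$ has weight less than $r$, so it vanishes at $u$. Thus $E_kv=0$, and again $\kappa$ vanishes to infinite order at $u$.

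If $\fp$ is a maximal subalgebra of $\fg$, then so is the opposite parabolic $\fg_{\leq0}$, and every nonzero $\omega_u(\xi)\in\fp_+$ qualifies. This covers, for example, partially integrable almost CR structures and $(2,3,5)$-distributions. For general $P$ some hypothesis is needed, since \cite[\S4.2]{KT} exhibits a nowhere flat path geometry with a nonzero symmetry whose isotropy lies in $\fp_+$.

\begin{thebibliography}{99}

\bibitem{BEG} T.\,N. Bailey, M.\,G. Eastwood, C.\,R. Graham, \emph{Invariant theory for conformal and CR geometry}, Ann. of Math. \textbf{139} (1994), 491--552.

\bibitem{B} V.\,K. Beloshapka, \emph{On the dimension of the group of automorphisms of an analytic hypersurface}, Math. USSR Izv. \textbf{14} (1980), 223--245.

\bibitem{CM1} A. \v Cap, K. Melnick, \emph{Essential Killing fields of parabolic geometries}, Indiana Univ. Math. J. \textbf{62} (2013), 1917--1953.

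\bibitem{CM2} A. \v Cap, K. Melnick, \emph{Essential Killing fields of parabolic geometries: projective and conformal structures}, Cent. Eur. J. Math. \textbf{11} (2013), 2053--2061.

\bibitem{CS} A. \v Cap, J. Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Math. Surveys Monogr. \textbf{154}, Amer. Math. Soc., 2009.

\bibitem{ChM} S.\,S. Chern, J.\,K. Moser, \emph{Real hypersurfaces in complex manifolds}, Acta Math. \textbf{133} (1974), 219--271.

\bibitem{Er} J.\,W. Erickson, \emph{Holonomy of parabolic geometries near isolated higher-order fixed points}, SIGMA \textbf{22} (2026), 084.

\bibitem{Fe} S.\,L. Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces, I}, Trans. Amer. Math. Soc. \textbf{322} (1990), 757--781.

\bibitem{FM} C. Frances, K. Melnick, \emph{Formes normales pour les champs conformes pseudo-riemanniens}, Bull. Soc. Math. France \textbf{141} (2013), 377--421.

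\bibitem{Kac} V.\,G. Kac, \emph{Constructing groups associated to infinite-dimensional Lie algebras}, in: Infinite-Dimensional Groups with Applications, MSRI Publ. \textbf{4}, Springer, 1985, 167--216.

\bibitem{KTgap} B. Kruglikov, D. The, \emph{The gap phenomenon in parabolic geometries}, J. Reine Angew. Math. \textbf{723} (2017), 153--215.

\bibitem{KT} B. Kruglikov, D. The, \emph{Jet-determination of symmetries of parabolic geometries}, Math. Ann. \textbf{371} (2018), 1575--1613; arXiv:1604.07149.

\bibitem{L} A.\,V. Loboda, \emph{On local automorphisms of real-analytic hypersurfaces}, Math. USSR Izv. \textbf{18} (1982), 537--559.

\bibitem{Me} K. Melnick, \emph{A Frobenius theorem for Cartan geometries, with applications}, Enseign. Math. \textbf{57} (2011), 57--89.

\bibitem{MN} K. Melnick, K. Neusser, \emph{Strongly essential flows on irreducible parabolic geometries}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8079--8110; arXiv:1410.4647.

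\bibitem{NO} T. Nagano, T. Ochiai, \emph{On compact Riemannian manifolds admitting essential projective transformations}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{33} (1986), 233--246.

\end{thebibliography}

\end{document}
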